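\documentclass[12pt,leqno,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\makeatletter
\def\thmhead#1#2#3{\thmnumber{\textup{\mdseries(#2)}}\thmname{\@ifnotempty{#2}{~}#1}}
\makeatother
\newtheoremstyle{conv}{}{}{\upshape}{}{\itshape}{}{ }{}
\newtheoremstyle{note}{}{}{\itshape}{}{\itshape}{}{ }{}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{note}\newtheorem{note}[equation]{}
\theoremstyle{conv}\newtheorem{conv}[equation]{}
\theoremstyle{definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Vertex subsets with given width and maximum size in dual polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

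\begin{document}
\maketitle

\begin{abstract}
We study the largest vertex subsets with width $w$ in a dual polar graph with diameter $d$, that is, the largest $(d-w)$-intersecting families of generators of a finite classical polar space.
We show that if $d$ is large and $w\le 4d/5-C\sqrt d\ln d$, then these are precisely the balls around a vertex ($w$ even) or around a line ($w$ odd).
This holds for all six types of polar space and all finite fields, with an absolute constant $C$.
The result was known for $w=O(\sqrt d)$, and the constant $4/5$ is best possible.
For larger $w$ the descendents overtake the balls, and we show that they are optimal up to a factor $q^{O(d^{3/2}\ln d)}$.
We also obtain diametric theorems for the half dual polar graphs and for alternating, symmetric and Hermitean forms.
\end{abstract}

\section{Introduction}

The \emph{width} of a set of vertices of a distance-regular graph is the largest distance between two of its members.
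Finding the largest subsets of a given width is the Erd\H{o}s--Ko--Rado problem for the graph; in coding theory it is the problem of optimal anticodes.
Brouwer, Godsil, Koolen and Martin \cite{BGKM} proved that the width and the dual width of a subset of a $Q$-polynomial distance-regular graph add up to at least the diameter.
Tanaka \cite{T11} named the subsets attaining this bound \emph{descendents}, and classified them in $15$ infinite families with classical parameters.
He also characterized, by their abundance of descendents, the $5$ families of Johnson, Hamming, Grassmann, bilinear forms and dual polar graphs.

Much of the interest in descendents comes from the hope that they are the largest subsets of their width.
In four of these five families it is known exactly when this is so.
For the Johnson and Hamming graphs the answer is given by the theorems of Ahlswede and Khachatrian \cite{AK97,AK98}, and for the cubes already by Kleitman \cite{Kl}.
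In the Grassmann and bilinear forms graphs the descendents are always optimal; see \cite{Hs,FW,Hu,T06}.

The dual polar graphs have been understood only at the two ends of the range.
For $w=d-1$, Stanton \cite{St} gave an upper bound, and Pepe, Storme and Vanhove \cite{PSV} classified the largest subsets except in one Hermitean case.
For $w=2$, see Brouwer and Hemmeter \cite{BH}.
The closest predecessor of the present paper is that of Ihringer and Metsch \cite{IM}.
They showed that balls are the largest subsets when $w\le\sqrt{8d/5}-2$ and $q\ge3$, or $w\le\sqrt{8d/9}-2$ and $q=2$, and they estimated Hoffman's bound for general $w$.
To our knowledge, even the leading term of the logarithm of the maximum size has not been determined when $w/d$ is a constant strictly between $0$ and $1$.

We prove two main results.
The first (Theorem \eqref{asymptotic}) states that, for every $w$, the maximum size of a subset with width at most $w$ is $q^f$, where
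\begin{equation*}
f=\max\Bigl\{\frac{dw}{2}-\frac{w^2}{8},\ \frac{w^2}{2}\Bigr\}+O(d^{3/2}\ln d).
\end{equation*}
The two terms come from the balls and from the descendents, and they change places at $w=4d/5$.
The second (Theorem \eqref{main}) solves the problem exactly on one side of this transition.
If $d$ exceeds an absolute constant and $w\le 4d/5-C\sqrt d\ln d$, then the largest subsets are precisely the balls of radius $\lfloor w/2\rfloor$ around a vertex or a line, according as $w$ is even or odd.
There is no restriction on $q$.
For even $w$ we prove more: any subset whose size is at least $q^{-d/20}$ times that of the ball is contained in a ball.
We do not obtain the exact maximum on the other side of the transition.

The proof has a global part and a local part.
In the global part we shrink each generator to a subspace by solving a maximization problem, and then bound the entropy of a random generator by revealing one vector at a time.
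The shrinking is inspired by the spread approximations of Kupavskii and Zakharov \cite{KZ}, and the revealing of vectors is an entropic form of Hsieh's counting argument \cite{Hs}.
What makes the bound sharp is that each new vector is perpendicular to all earlier ones, and that these are in nearly general position.
The local part is a version of the kernel method of Deza, Erd\H{o}s and Frankl \cite{DEF}, in which the kernels are balls.
For \emph{linear} spaces of symmetric or skew-symmetric matrices of bounded rank, a dichotomy of the same shape was found by Meshulam \cite{Me}.

The paper is arranged as follows.
\S \ref{sec: dual polar} fixes the notation and describes the competing examples.
\S \ref{sec: geodesics} studies geodesics issuing from a fixed vertex.
\S \ref{sec: entropy} proves the asymptotic formula.
In \S \ref{sec: center} we extract an approximate center from the case of near equality, and in \S \ref{sec: kernels} we improve it to an exact center.
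\S \ref{sec: other families} treats other graphs with classical parameters.

\section{Dual polar graphs}\label{sec: dual polar}

Let $V$ be a vector space over $\mathbb{F}_q$ with a nondegenerate alternating, quadratic or Hermitean form of Witt index $d\ge2$.
The six types and their parameters $e$ are as follows, with $q=\ell^2$ in the Hermitean cases.
\begin{center}
\begin{tabular}{ccccccc}
\hline
Type & $[D_d(q)]$ & $[{}^2\!A_{2d-1}(\ell)]$ & $[B_d(q)]$ & $[C_d(q)]$ & $[{}^2\!A_{2d}(\ell)]$ & $[{}^2\!D_{d+1}(q)]$ \\
\hline
$e$ & $0$ & $1/2$ & $1$ & $1$ & $3/2$ & $2$ \\
\hline
\end{tabular}
\end{center}
A subspace is \emph{isotropic} if the form vanishes on it, and $\perp$ refers to the associated sesquilinear form.
Every subspace $Z$ satisfies $\dim Z+\dim Z^\perp\le 2d+2$.
The sum of two perpendicular isotropic subspaces is isotropic.
For any subspaces $S,S'$ we have $\dim S/(S\cap S'^\perp)=\dim S'/(S'\cap S^\perp)$.

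The \emph{dual polar graph} $\Gamma$ has as its vertex set $X$ the set of \emph{generators}, the isotropic subspaces of dimension $d$.
Its distance is $\partial(x,y)=d-\dim x\cap y$.
The facts recalled in this section can be found in \cite[\S 9.4]{BCN}.
Let $\Gamma_j(z)$ and $B(z,j)$ be the sphere and the ball of radius $j$ around $z$, and let $k_j$ and $N_j$ be their sizes.
We put $N_j=0$ for $j<0$.

\begin{conv}\label{general convention}
Throughout, $\log$ is the logarithm to the base $q$.
Constants implied by $O(\cdot)$ are absolute, and ``$d$ is large'' means that $d$ exceeds an absolute constant.
In particular, nothing depends on $q$ or on the type.
We let $Y$ be a nonempty subset of $X$ with width at most $w$, and we put $t=d-w$ and $r=\lfloor w/2\rfloor$.
\end{conv}

We shall use the estimate $q^{j(n-j)}\le\gauss{n}{j}\le4q^{j(n-j)}$ without comment.
Put $D(m)=\binom m2+em$.
An isotropic subspace $T$ of dimension $d-m$ lies in $G_m$ generators, where
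\begin{equation}\label{Gm}
G_m=\prod_{i=0}^{m-1}(q^{i+e}+1),\qquad q^{D(m)}\le G_m\le5q^{D(m)}.
\end{equation}
Exactly $q^{D(m)}$ of these meet a given one of them in $T$ only, so that $k_j=\gauss djq^{D(j)}$.
Since $k_j/k_{j-1}\ge q^{d-j-1}$, for $r\le d-2$ and $s\ge0$ we have
\begin{equation}\label{balls}
N_r\le2k_r,\qquad \log N_r=dr-\tfrac12r^2+O(d),\qquad N_{r-s}\le2q^{-s(d-r-1)}N_r.
\end{equation}
In particular, $N_{r-s}\le q^{-sd/2}N_r$ if $d$ is large and $r\le2d/5$.

For $x\in X$ and $T$ isotropic, $x\cap T^\perp$ has dimension $d-\dim T+\dim x\cap T$.
The generator
\begin{equation*}
x_T=T+(x\cap T^\perp)
\end{equation*}
is the unique one containing $T$ that is nearest to $x$, and $\partial(x,x_T)=\dim T-\dim x\cap T$.
A \emph{line} is the set of the $q^e+1$ generators containing an isotropic subspace of dimension $d-1$.

\begin{exam}\label{descendent}
The generators containing a fixed isotropic subspace of dimension $t$ form a descendent with width $w$ \cite[\S 7]{T11}.
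Its size $G_w$ satisfies $\log G_w=w^2/2+O(d)$.
\end{exam}

\begin{exam}\label{ball}
If $w=2r$, then $B(z,r)$ has width $w$.
If $w=2r+1$ and $\Lambda$ is a line, then $B(\Lambda,r):=\bigcup_{z\in\Lambda}B(z,r)$ has width $w$.
In both cases the logarithm of the size is $dw/2-w^2/8+O(d)$.
\end{exam}

\section{Geodesics issuing from a fixed vertex}\label{sec: geodesics}

\begin{conv}
In this section we fix $z\in X$ and write $A_x=x\cap z$ for $x\in X$.
\end{conv}

Let $A_x\subseteq T\subseteq z$.
Then $x_T\cap z=T$, and $x_T$ lies on a geodesic from $z$ to $x$.
We say that $x$ \emph{lies above} $x_T$.
If $T\subseteq T'\subseteq z$ then $(x_T)_{T'}=x_{T'}$, so this relation is transitive.
Every vertex lies above $z$ and above itself.

\begin{note}\label{one step}
Let $z'\in\Gamma_i(z)$ and let $T$ be a hyperplane of $A_{z'}$.
Then exactly $q^{i+e}$ vertices $z''$ with $A_{z''}=T$ lie above $z'$.
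\end{note}

\begin{proof}
These are the neighbors $z''$ of $z'$ with $A_{z''}=T$.
The subspace $P=z'\cap z''$ is one of the $q^i$ hyperplanes of $z'$ with $P\cap A_{z'}=T$.
For each such $P$, the vertex of the line through $P$ nearest to $z$ is at distance $i$ from $z$, and so is $z'$ itself.
The other $q^e$ vertices of the line are at distance $i+1$ from $z$, and hence meet $z$ in $T$.
\end{proof}

\begin{prop}\label{distance formula}
Let $x,y\in X$, and put $T=A_x+A_y$ and $m=d-\dim T$.
Then
\begin{align*}
\dim x\cap y&=\dim A_x\cap A_y+\dim(x_T\cap y_T)/T,\\
\partial(x,y)&=\partial(z,x)+\partial(z,y)-2m+\partial(x_T,y_T).
\end{align*}
\end{prop}

\begin{proof}
We have $x\cap y\subseteq T^\perp$, so there is a natural map $x\cap y\to(x_T\cap y_T)/T$.
Its kernel is $A_x\cap A_y$.
An element of the target is represented by some $v_1\in x$ and also by some $v_2\in y$.
Write $v_1-v_2=a_1+a_2$ with $a_1\in A_x$ and $a_2\in A_y$.
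Then $v_1-a_1=v_2+a_2$ is a preimage.
This proves the first formula.
The second follows, since $\dim A_x\cap A_y=d-\partial(z,x)-\partial(z,y)+m$.
\end{proof}

\begin{prop}\label{branching}
Let $z'\in\Gamma_i(z)$ and $y\in X$.
There is a set of at most $q^{\partial(z,y)+i+2}$ vertices of $\Gamma_{i+1}(z)$, all lying above $z'$, with the following property.
Every $x$ that lies above $z'$ and satisfies $\partial(x,y)<\partial(x,z')+\partial(z',y)$ lies above one of them.
\end{prop}

\begin{proof}
Let $x$ lie above $z'$, and put $T=A_x+A_y$.
If $A_{z'}\subseteq T$, then $T=A_{z'}+A_y$ and $x_T=z'_T$.
Applying \eqref{distance formula} to $x,y$ and to $z',y$ then gives $\partial(x,y)=\partial(x,z')+\partial(z',y)$.
Otherwise some hyperplane $P$ of $z$ contains $T$ but not $A_{z'}$.
Then $x$ lies above $x_{P\cap A_{z'}}$, which lies above $z'$.
At most $q^{\partial(z,y)}$ hyperplanes of $z$ contain $A_y$, and by \eqref{one step} each of them accounts for at most $q^{i+2}$ vertices.
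\end{proof}

\begin{prop}\label{far}
Suppose $d$ is large.
Let $y\in X$, and let $j,w'$ satisfy $w'\le4d/5$ and $j+\partial(z,y)>w'$.
Then at most $q^{-d/11}k_j$ vertices $x\in\Gamma_j(z)$ satisfy $\partial(x,y)\le w'$.
\end{prop}

\begin{proof}
Choose $x\in\Gamma_j(z)$ uniformly at random.
With the notation of \eqref{distance formula}, put $\alpha=\dim A_x\cap A_y$ and $\beta=\dim(x_T\cap y_T)/T$.
If $\partial(x,y)\le w'$, then $m\ge1$ and $\alpha+\beta\ge d/5$.

The subspace $A_x$ is uniform among the subspaces of $z$ of dimension $a=d-j$.
Put $b=\dim A_y$, so that $m=d-a-b+\alpha$.
A given value of $\alpha$ occurs with probability
\begin{equation*}
q^{(a-\alpha)(b-\alpha)}\gauss b\alpha\gauss{d-b}{a-\alpha}\Big/\gauss da\le16q^{-\alpha m}.
\end{equation*}
Hence the event that $m\ge1$ and $\alpha\ge d/10$ has probability at most $32q^{-d/10}$.

Now fix $A_x$, and with it $T$.
Applying \eqref{one step} along a flag from $T$ down to $A_x$ shows that $x_T$ is uniform among the generators meeting $z$ in $T$.
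By \eqref{Gm}, these make up at least one fifth of the generators containing $T$.
Put $h=\lceil d/10\rceil$.
Then $\beta\ge h$ is impossible if $h>m$, and otherwise has probability at most
\begin{equation*}
5\gauss mhG_{m-h}/G_m\le20q^{-h(h-1)/2}.
\end{equation*}
The result follows.
\end{proof}

\section{An entropy bound}\label{sec: entropy}

In this section $1\le w\le d$ is arbitrary, and $n=\log|Y|$.
Entropy $H$ and mutual information $I$ are taken to the base $q$; see \cite{CT} for their basic properties.

Consider two systems of subspaces $U_x\subseteq x$ $(x\in Y)$ and $U'_y\subseteq y$ $(y\in Y)$.
To a pair $(x,y)\in Y\times Y$ we attach the numbers
\begin{equation*}
u=\dim U_x,\quad u'=\dim U'_y,\quad \tau=\dim U_x\cap U'_y,\quad \rho=\dim U_x/(U_x\cap U_y'^\perp),
\end{equation*}
and the weight
\begin{equation*}
\omega(x,y)=2^{\min\{\tau,t\}-t-(u+u')/\sqrt d}.
\end{equation*}

\begin{conv}\label{maximizer}
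In this section and the next, the two systems are chosen so that $\Omega=\sum_{x,y}\omega(x,y)$ is as large as possible.
The pair $(x,y)$ is random with law $\mu=\omega/\Omega$, and $\lambda=\max\{t-\tau,0\}$.
\end{conv}

\begin{note}\label{nearly uniform}
We have $\mu(x,y)\le2^{2\sqrt d}|Y|^{-2}$ for all pairs.
Moreover, $H(x),H(y)\ge n-2\sqrt d$, $I(x;y)\le2\sqrt d$ and $\E\lambda\le2\sqrt d$.
\end{note}

\begin{proof}
Since $Y$ has width at most $w$, the choice $U_x=x$, $U'_y=y$ shows that $\Omega\ge2^{-2\sqrt d}|Y|^2$.
As $\omega\le1$, the first assertion follows.
Hence $H(x,y)\ge2n-2\sqrt d$, while $H(x),H(y)\le n$.
Finally, $\E 2^\lambda\le|Y|^2/\Omega\le2^{2\sqrt d}$, and we apply Jensen's inequality.
\end{proof}

Given $x$, let $y_1,y_2,\dots$ be independent with law $\mu(\cdot\,|\,x)$.
Given these, let $p_s$ be a uniformly random vector of $U_x\cap U'_{y_s}$, independently for each $s$.
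Put $S_s=\langle p_1,\dots,p_s\rangle$ and $c_0=\sqrt d\log_2d$.
The next statement says that the $p_s$ are in nearly general position in $U_x$.

\begin{note}\label{general position}
Fix $x\in Y$ and a subspace $N$ of $U_x$ of codimension $j$.
Then for $s\le d$,
\begin{equation*}
\E\bigl[\dim(S_s+N)/N\bigm|x\bigr]\ge\min\{s,j\}-c_0-1.
\end{equation*}
\end{note}

\begin{proof}
Let $W$ be a subspace of $U_x$ of codimension $c$, and put $\tau_W=\dim W\cap U'_y$.
Replacing $U_x$ by $W$, for this one $x$, multiplies $\omega(x,y)$ by at least $2^{c/\sqrt d+\tau_W-\tau}$.
By the maximality of $\Omega$, it follows that
\begin{equation*}
\Pr[p_1\in W\mid x]=\E[q^{\tau_W-\tau}\mid x]\le\E[2^{\tau_W-\tau}\mid x]\le2^{-c/\sqrt d}.
\end{equation*}
Call step $i$ a failure if $S_{i-1}+N$ has codimension at least $c_0$ in $U_x$ and contains $p_i$.
By the above, each step is a failure with probability at most $1/d$.
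Either $\dim(S_s+N)/N>j-c_0$, or else $\dim(S_s+N)/N$ equals $s$ minus the number of failures.
\end{proof}

\begin{prop}\label{one-sided}
We have $H(x)\le\E\bigl[u(u'-\tau-\rho)+\frac12\rho^2+\frac12(d-u)^2\bigr]+O(d^{3/2}\ln d)$.
\end{prop}

\begin{proof}
Put $\bar y=(y_1,\dots,y_d)$.
Let $\bar p_s=p_s$ if $s\le u$, and $\bar p_s=0$ otherwise.
By the chain rule,
\begin{equation*}
H(x)\le I(x;\bar y)+H(u)+\sum_{s=1}^dI(x;\bar p_s\mid\bar y,u,\bar p_1,\dots,\bar p_{s-1})+H(x\mid\bar y,u,\bar p_1,\dots,\bar p_d).
\end{equation*}
The $y_s$ are independent given $x$, so $I(x;\bar y)\le dI(x;y)\le2d^{3/2}$.
Also $H(u)=O(\ln d)$.

Let $s\le u$, and let $u'_s,\tau_s,\rho_s$ be the numbers attached to $(x,y_s)$.
The vector $p_s$ lies in $x$, and hence in $U'_{y_s}\cap S_{s-1}^\perp$.
This subspace is determined by $\bar y,p_1,\dots,p_{s-1}$.
Its dimension is
\begin{equation*}
u'_s-\dim(S_{s-1}+N)/N,\qquad\text{where } N=U_x\cap U_{y_s}'^\perp.
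\end{equation*}
If $x$ is given as well, then $p_s$ is uniform in a space of dimension $\tau_s$.
Given $x$, the subspace $N$ is independent of $S_{s-1}$, and it has codimension $\rho_s$ in $U_x$.
Each pair $(x,y_s)$ has law $\mu$.
So by \eqref{general position} the sum over $s$ is at most
\begin{equation*}
\E\sum_{s=1}^u\bigl(u'-\tau-\min\{s-1,\rho\}\bigr)+O(dc_0)=\E\bigl[u(u'-\tau-\rho)+\tfrac12\rho^2\bigr]+O(dc_0).
\end{equation*}

Finally, $x$ contains $S_u$, and $\E[u-\dim S_u]\le c_0+1$ by \eqref{general position} with $N=0$.
By \eqref{Gm}, the last term in the chain rule is at most
\begin{equation*}
\E\log G_{d-\dim S_u}\le\E\tfrac12(d-u)^2+O(dc_0).\qedhere
\end{equation*}
\end{proof}

We now change variables.
Put
\begin{equation*}
\delta=\frac{u-u'}2,\qquad a=\frac{u+u'}2-\tau-\rho,\qquad b=d-(u+u'-\tau-\rho),\qquad a'=\min\Bigl\{a,\frac w2\Bigr\}.
\end{equation*}
We have $\rho\le u-\tau$ and $\rho\le u'-\tau$, so that $a\ge0$.
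The subspace $(U_x\cap U_y'^\perp)+U'_y$ is isotropic of dimension $u+u'-\tau-\rho$, so that $b\ge0$.
Since $2a+\rho+b=d-\tau\le w+\lambda$, we obtain
\begin{equation}\label{constraints}
\frac{u+u'}2=d-a-b,\qquad0\le a-a'\le\frac\lambda2,\qquad\rho+b\le w-2a'+\lambda.
\end{equation}
Define the convex function
\begin{equation*}
\varphi(\xi)=d\xi-\tfrac12\xi^2+\tfrac12(w-2\xi)^2\qquad(0\le\xi\le w/2).
\end{equation*}
Its values at the end points are $\varphi(0)=w^2/2$ and $\varphi(w/2)=dw/2-w^2/8$.

\begin{prop}\label{two-sided}
We have $n\le\E\bigl[\varphi(a')-\frac12\delta^2\bigr]+O(d^{3/2}\ln d)$.
\end{prop}

\begin{proof}
The set-up is symmetric in $x$ and $y$, so \eqref{one-sided} also holds with $x,u$ and $y,u'$ interchanged.
The mean of the two expressions under the expectation is
\begin{equation*}
(d-a-b)a+\tfrac12\rho^2+\tfrac12(a+b)^2-\tfrac12\delta^2=da-\tfrac12a^2+\tfrac12(\rho^2+b^2)-\tfrac12\delta^2.
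\end{equation*}
By \eqref{constraints}, this is at most $\varphi(a')-\frac12\delta^2+O(d\lambda)$.
Now apply \eqref{nearly uniform}.
\end{proof}

A convex function on an interval is largest at an end point.
Hence \eqref{two-sided}, together with \eqref{descendent} and \eqref{ball}, gives our first main result.

\begin{thm}\label{asymptotic}
Let $\Gamma$ be a dual polar graph over $\mathbb{F}_q$ with diameter $d\ge2$, and let $1\le w\le d$.
The maximum size of a vertex subset with width at most $w$ is $q^f$, where
\begin{equation*}
f=\max\Bigl\{\frac{dw}2-\frac{w^2}8,\ \frac{w^2}2\Bigr\}+O(d^{3/2}\ln d),
\end{equation*}
and the implied constant is absolute.
\end{thm}

\section{An approximate center}\label{sec: center}

\begin{conv}\label{range}
From now on we assume that $d$ is large and that $1\le w\le4d/5-C\sqrt d\ln d$, where $C$ is a sufficiently large absolute constant.
We put $\gamma=10^{-5}$.
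\end{conv}

In this section we also assume that $|Y|\ge q^{-d/20}N_r$, and we put $\eta=\gamma/700$.

\begin{note}\label{near equality}
We have $\E\bigl[\rho+|u-(d-r)|+|u'-(d-r)|\bigr]\le\eta^2d$.
\end{note}

\begin{proof}
By \eqref{balls} we have $n\ge\varphi(w/2)-O(d)$.
By convexity,
\begin{equation*}
\varphi(a')\le\varphi(w/2)-(w/2-a')(d-5w/4).
\end{equation*}
Hence \eqref{two-sided} gives $\E[w/2-a']=O(d/C)$ and $\E\delta^2=O(d^{3/2}\ln d)$.
By \eqref{constraints}, the quantity under the expectation in the statement is $O(w/2-a'+|\delta|+\lambda+1)$.
As $C$ and $d$ are large, the result follows from \eqref{nearly uniform}.
\end{proof}

Put $h=\lceil d-r-24\eta d\,\rceil$, and note that $h\ge0.59d$.

\begin{note}\label{subspace}
There is a subspace $Z$ of $V$ with $\dim Z\le d+1$ such that the set
\begin{equation*}
Y_1=\{x\in Y:\dim x\cap Z\ge h\}
\end{equation*}
has size at least $2^{-O(\sqrt d)}|Y|$.
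\end{note}

\begin{proof}
Put $M=\lceil1/\eta\rceil$ and $Z_m=U'_{y_1}+\dots+U'_{y_m}$, with the $y_i$ as in \S \ref{sec: entropy}.
Since $\dim V\le2d+2$, there is $m$ with $0\le m<M$ and $\E\dim Z_{m+1}/Z_m\le3\eta d$.
We have
\begin{equation*}
\dim x\cap Z_m^\perp\ge u-\rho_1-\dots-\rho_m,\qquad\dim y_{m+1}\cap Z_m\ge u'_{m+1}-\dim Z_{m+1}/Z_m.
\end{equation*}
By \eqref{near equality}, the amounts by which these two dimensions fall short of $d-r$ have expectations at most $2\eta d$ and $4\eta d$.
By Markov's inequality, both dimensions are at least $h$ with probability at least $3/4$.

Call the tuple $(x,y_1,\dots,y_{m+1})$ good if this happens and, in addition, $x$ has marginal probability at least $1/(d|Y|)$.
Then the tuple is good with probability at least $1/2$.
By \eqref{nearly uniform}, each good tuple has probability at most $\bigl(d\,2^{2\sqrt d}/|Y|\bigr)^{m+2}$.
So there are at least $2^{-O(\sqrt d)}|Y|^{m+2}$ good tuples.
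Hence some choice of $y_1,\dots,y_m$ is completed to a good tuple by at least $2^{-O(\sqrt d)}|Y|^2$ pairs $(x,y_{m+1})$.
For this choice, both $Z_m$ and $Z_m^\perp$ meet at least $2^{-O(\sqrt d)}|Y|$ members of $Y$ in dimension at least $h$.
One of these two subspaces has dimension at most $d+1$.
\end{proof}

\begin{prop}\label{approximate center}
Referring to \eqref{range}, suppose $|Y|\ge q^{-d/20}N_r$.
Then there is $z\in X$ such that $|Y\cap B(z,r+\gamma d)|\ge q^{-d/15}N_r$.
\end{prop}

\begin{proof}
Let $Z$ and $Y_1$ be as in \eqref{subspace}, so that $|Y_1|\ge q^{-d/15}N_r$.
Let $R$ be the set of vectors of $Z\cap Z^\perp$ on which the form vanishes.
It is an isotropic subspace, and the form induced on $Z/R$ is nondegenerate.
Put $\nu=\dim Z/R$.

If $U$ is an isotropic subspace of $Z$, then $(U+R)/R$ is isotropic in $Z/R$.
Therefore $\dim(U+R)\le d+1-\nu/2$.
We count the members of $Y_1$ by choosing in turn the subspace $U+R$, an $h$-dimensional subspace $U$ in it, and a generator containing $U$.
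This gives
\begin{equation*}
\log|Y_1|\le\tfrac14\nu^2+h\bigl(d-h-\tfrac12\nu\bigr)+\tfrac12(d-h)^2+O(d).
\end{equation*}
By \eqref{balls},
\begin{equation*}
h(d-h)+\tfrac12(d-h)^2=d(d-h)-\tfrac12(d-h)^2\le\log N_r+24\eta d^2+O(d).
\end{equation*}
Hence $\nu(h/2-\nu/4)\le24\eta d^2+O(d)$.
As $h\ge0.59d$ and $\nu\le d+1$, we have $h/2-\nu/4\ge d/25$.
Thus $\nu\le600\eta d+O(1)$.

Let $z$ be a generator containing $R$.
Every $x\in Y_1$ satisfies $\dim x\cap z\ge h-\nu$, and so $\partial(x,z)\le r+624\eta d+O(1)\le r+\gamma d$.
\end{proof}

\section{Balls as kernels}\label{sec: kernels}

We retain \eqref{range}, but we drop the assumption on $|Y|$.
Call a vertex $z$ \emph{heavy} for $Y$ if $|Y\cap B(z,r)|\ge q^{-d/12}N_r$.

\begin{note}\label{heavy}
If $z$ is heavy for $Y$, then $Y\subseteq B(z,w-r)$.
If $w$ is odd, then any two distinct heavy vertices are adjacent.
\end{note}

\begin{proof}
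Suppose $y\in Y$ and $\partial(z,y)>w-r$.
Then \eqref{far}, with $j=r$ and $w'=w$, gives
\begin{equation*}
|Y\cap B(z,r)|\le q^{-d/11}k_r+N_{r-1}<q^{-d/12}N_r,
\end{equation*}
a contradiction.
Now let $w=2r+1$, and let $z,z'$ be heavy with $\partial(z,z')\ge2$.
Then $Y\subseteq B(z',r+1)$, and \eqref{far} with $y=z'$, $j=r$ and $w'=r+1$ gives the same contradiction.
\end{proof}

\begin{prop}\label{covering}
Let $k$ be an integer with $1\le k\le\gamma d$, and suppose $Y\subseteq B(z,r+k)$.
Then there are a subset $Y'\subseteq Y$ and a set $\mathcal{P}$ of pairs $(c,s)$, with $c\in X$ and $0\le s\le r$, such that:
\begin{enumerate}
\item[(i)] $|Y\setminus Y'|\le q^{-2d}N_r$ and $|\mathcal{P}|\le(d+1)q^{4000k^2}$;
\item[(ii)] the balls $B(c,s)$, $(c,s)\in\mathcal{P}$, cover $Y'$;
\item[(iii)] $Y'\subseteq B(c,w-s)$ for every $(c,s)\in\mathcal{P}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $Y$ is maximal among the subsets of $B(z,r+k)$ with width at most $w$.
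Put $L=40k$.
A \emph{node} is a pair $(c,s)$ with $c\in X$, $s\ge0$ and $\partial(z,c)+s\le r+k$.
Its \emph{depth} is $\partial(z,c)$.
The \emph{roots} are the nodes $(z,s)$, and there are at most $d+1$ of them.

A node $(c,s)$ \emph{dominates} a node $(c',s')$ if $c'$ lies above $c$, in the sense of \S \ref{sec: geodesics}, and $s=s'+\partial(c,c')$.
In this case $B(c',s')\subseteq B(c,s)$.
Every node is dominated by a root.
Let $\mathcal{K}$ be the set of nodes $(c,s)$ of depth at most $L$ with $B(c,s)\subseteq Y$.
Let $Y'$ be the union of these balls.

We first bound $|Y\setminus Y'|$.
Let $(c,s)\notin\mathcal{K}$ be a node of depth less than $L$.
Some vertex of $B(c,s)$ lies outside $Y$.
By the maximality of $Y$, there is $y\in Y$ with $\partial(c,y)>w-s$.
If $x\in Y$ and $(c,s)$ dominates $(x,0)$, then
\begin{equation*}
\partial(x,y)\le w<\partial(x,c)+\partial(c,y).
\end{equation*}
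So by \eqref{branching} there are at most $q^{r+k+L+2}$ nodes $(c',s-1)$, of depth one greater, such that each of these $(x,0)$ is dominated by one of them.
Start from the roots and repeat this step, stopping at members of $\mathcal{K}$ and at depth $L$.
Every $x\in Y\setminus Y'$ then lies in the ball of one of the nodes reached at depth $L$.
Such a ball has radius at most $r+k-L$.
By \eqref{balls},
\begin{equation*}
|Y\setminus Y'|\le2(d+1)\,q^{L(r+k+L+2)-(L-k)(d-r-1)}N_r.
\end{equation*}
Since $2r\le4d/5$ and $k+L+3\le d/10$, the exponent of $q$ is at most $-Ld/10+kd=-3kd$.
This proves the first part of (i).

A geodesic of length less than $d$ can be extended at either end.
As $Y$ has width at most $w<d$, it follows that
\begin{equation}\label{compatible}
\partial(c,c'')+s+s''\le w\qquad\text{for all }(c'',s'')\in\mathcal{K}
\end{equation}
whenever $(c,s)\in\mathcal{K}$.
Call any node $(c,s)$ satisfying \eqref{compatible} \emph{compatible}.
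We now branch a second time, using the members of $\mathcal{K}$ in place of those of $Y$.

Let $(c,s)$ be a node of depth less than $L$ for which \eqref{compatible} fails at $(c'',s'')\in\mathcal{K}$.
Every $(c',s')\in\mathcal{K}$ dominated by $(c,s)$ satisfies
\begin{equation*}
\partial(c',c'')\le w-s'-s''<\partial(c,c'')+s-s'=\partial(c',c)+\partial(c,c'').
\end{equation*}
We have $\partial(z,c'')\le L$.
So by \eqref{branching} there are at most $q^{2L+2}$ nodes, of depth one greater, such that each of these $(c',s')$ is dominated by one of them.
Start from the roots and repeat this step, stopping at compatible nodes, and keeping only nodes that dominate a member of $\mathcal{K}$.
A node of depth $L$ that is kept belongs to $\mathcal{K}$, and so is compatible.

Let $\mathcal{P}$ be the set of nodes at which the process stops.
Then $|\mathcal{P}|\le(d+1)q^{L(2L+2)}$, which completes (i).
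Every member of $\mathcal{K}$ is dominated by a member of $\mathcal{P}$, which gives (ii), and \eqref{compatible} gives (iii).
Finally, let $(c,s)\in\mathcal{P}$ dominate $(c',s')\in\mathcal{K}$.
Then $2s=\partial(c,c')+s+s'\le w$, so that $s\le r$.
\end{proof}

\begin{prop}\label{exact center}
Suppose $Y\subseteq B(z,r+\gamma d)$ and $|Y|\ge q^{-d/15}N_r$.
Then some vertex is heavy for $Y$.
\end{prop}

\begin{proof}
We apply \eqref{covering} repeatedly, starting with $k=\lfloor\gamma d\rfloor$, and each time replacing $Y$ by $Y'$.
There will be at most $d$ rounds.
So by \eqref{covering}(i), every set $Y'$ that occurs has size at least $q^{-d/14}N_r$.

In a given round, choose $(c,s)\in\mathcal{P}$ with $s$ as large as possible, and write $s=r-j$.
By \eqref{covering}(i), (ii) and \eqref{balls},
\begin{equation*}
q^{-d/14}\le(d+1)\,q^{4000k^2-jd/2}.
\end{equation*}
Since $4000k\le0.04d$, this gives $j\le0.08k+0.2$.
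By \eqref{covering}(iii), we have $Y'\subseteq B(c,r+j+1)$.
If $k\ge2$, then $j+1<k$, and we continue with $c$ and $j+1$ in place of $z$ and $k$.

Eventually $k=1$.
In that round $Y'$ is covered by at most $(d+1)q^{4000}$ balls of radius $r$.
The center of one of them is heavy.
\end{proof}

We can now prove our second main result.

\begin{thm}\label{main}
There are absolute constants $C$ and $d_0$ with the following property.
Let $\Gamma$ be a dual polar graph over $\mathbb{F}_q$ with diameter $d\ge d_0$, and let $1\le w\le4d/5-C\sqrt d\ln d$.
Let $Y$ be a vertex subset with width at most $w$.
\begin{enumerate}
\item[(i)] If $w=2r$ and $|Y|\ge q^{-d/20}N_r$, then $Y\subseteq B(z,r)$ for some vertex $z$.
\item[(ii)] If $w=2r+1$ and $|Y|\ge\frac32N_r$, then $Y\subseteq B(\Lambda,r)$ for some line $\Lambda$.
\end{enumerate}
In particular, the largest subsets with width at most $w$ are precisely the sets $B(z,r)$ if $w=2r$, and the sets $B(\Lambda,r)$ if $w=2r+1$.
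\end{thm}

\begin{proof}
In both cases, \eqref{approximate center} and \eqref{exact center} provide a vertex $z$ that is heavy for a subset of $Y$, and hence for $Y$.
By \eqref{heavy} we have $Y\subseteq B(z,w-r)$.
This proves (i).

Let $w=2r+1$, and apply \eqref{covering} to $Y$ with $k=1$.
The number of members of $Y$ that are not within distance $r$ of a heavy vertex is at most
\begin{equation*}
\bigl(q^{-2d}+(d+1)q^{4000-d/12}\bigr)N_r<\tfrac12N_r.
\end{equation*}
So there is a second heavy vertex $z'$.
By \eqref{heavy}, $z$ and $z'$ lie on a line $\Lambda$, and each $y\in Y$ is within distance $r+1$ of both.
At most one of $z,z'$ is the vertex of $\Lambda$ nearest to $y$.
Hence $y\in B(\Lambda,r)$, which proves (ii).

For the same reason, $B(z,r)\cap B(z',r)\subseteq B(\Lambda,r-1)$ for any two vertices $z,z'$ of a line $\Lambda$.
Therefore $|B(\Lambda,r)|\ge2N_r-(q^2+1)N_{r-1}\ge\frac32N_r$.
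The last assertion now follows from (i) and (ii).
\end{proof}

\begin{rem}
The difference between the logarithms of the sizes in \eqref{descendent} and \eqref{ball} is $\frac w2\bigl(\frac54w-d\bigr)+O(d)$.
So the descendents are larger than the balls as soon as $w-4d/5$ exceeds an absolute constant.
Thus $4/5$ cannot be replaced by a larger number in \eqref{main}.
\end{rem}

\section{Other graphs with classical parameters}\label{sec: other families}

Several of the remaining families in \cite[\S 8]{T11} are defined on large subsets of dual polar graphs, and \eqref{main}(i) applies to them directly.

\begin{conv}
In this section $d\ge d_0$ and $2\le2r\le4d/5-C\sqrt d\ln d$, where $d_0$ is enlarged if necessary.
\end{conv}

\begin{note}\label{trace}
Let $X'\subseteq X$ contain at least $q^{-d/20}N_r$ vertices of some ball of radius $r$.
Then every largest subset of $X'$ with width at most $2r$ in $\Gamma$ has the form $X'\cap B(z,r)$ with $z\in X$.
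\end{note}

\subsection*{Half dual polar graphs and Ustimenko graphs}

The half dual polar graph is defined on a bipartite half $X'$ of the dual polar graph on $[D_d(q)]$, and its distance is $\partial/2$.
The Ustimenko graph is defined on the generators of $[C_d(q)]$, with $q$ odd, and its distance is $\lceil\partial/2\rceil$; see \cite[\S 9.4C]{BCN}.
In both graphs, width at most $r$ means width at most $2r$ with respect to $\partial$.
Since $k_r\ge N_r/2>N_{r-1}$, we obtain the following from \eqref{trace}.

\begin{thm}
In the half dual polar graph, the largest subsets with width at most $r$ are the sets $X'\cap B(z,r)$, where $z\in X'$ if $r$ is even and $z\notin X'$ if $r$ is odd.
In the Ustimenko graph they are the sets $B(z,r)$.
\end{thm}

\subsection*{Forms graphs}

Let $\mathcal{M}$ be the set of alternating, symmetric or Hermitean forms on $\mathbb{F}_q^d$.
Let $\Gamma$ be of type $[D_d(q)]$, $[C_d(q)]$ or $[{}^2\!A_{2d-1}(\ell)]$, respectively, and fix a generator $\infty$.
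Taking graphs of linear maps identifies $\mathcal{M}$ with $\Gamma_d(\infty)$, in such a way that $\partial(M,M')=\operatorname{rank}(M-M')$ \cite[\S 9.5E]{BCN}.
For $M_0\in\mathcal{M}$ and a subspace $W$ of $\mathbb{F}_q^d$ of codimension $h\le r$, put
\begin{equation*}
\mathcal{M}(M_0,W)=\bigl\{M\in\mathcal{M}:\operatorname{rank}(M-M_0)|_W\le r-h\bigr\}.
\end{equation*}

\begin{thm}\label{forms}
Every largest subset of $\mathcal{M}$ in which all differences have rank at most $2r$ has the form $\mathcal{M}(M_0,W)$.
For alternating forms, $h=0$ if $r$ is even and $h=1$ if $r$ is odd.
For Hermitean forms, $h=r$.
\end{thm}

\begin{proof}
Write $V=\mathbb{F}_q^d\oplus\infty$, where both summands are isotropic.
Let $z$ be a generator with $\dim z\cap\infty=h$.
Then $z$ projects onto a subspace $W$ of $\mathbb{F}_q^d$ of codimension $h$, and
\begin{equation*}
z=\{(v,M_0v+v'):v\in W,\ v'\in z\cap\infty\}
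\end{equation*}
for some $M_0\in\mathcal{M}$.
Every pair $(M_0,W)$ arises in this way.
We have $\partial(M,z)=h+\operatorname{rank}(M-M_0)|_W$.
So the nonempty sets $\mathcal{M}\cap B(z,r)$ are precisely the sets $\mathcal{M}(M_0,W)$.
There are $q^{D(m)}$ forms on a space of dimension $m$.
For $h=r$ the set $\mathcal{M}(M_0,W)$ therefore has size $q^{D(r)+r(d-r)}\ge N_r/8$.
The first assertion now follows from \eqref{trace}.

Put $j=r-h$, and let $\theta_i$ be the proportion of nondegenerate forms in dimension $i$.
Counting the forms on $W$ by rank, we find
\begin{align*}
\frac{|\mathcal{M}(M_0,W)|}{q^{D(r)+r(d-r)}}
&=q^{-D(j)-j(d-r)}\sum_{i=0}^j\gauss{d-r+j}{i}\theta_iq^{D(i)}\\
&=R_j+O(q^{-(d-r)}),\qquad\text{where } R_j=\theta_j\prod_{i=1}^j(1-q^{-i})^{-1}.
\end{align*}
Note that $d-r\ge3d/5$ and $j\le2d/5$.
The values of $\theta_j$ used below can be read off from \cite[\S 9.5]{BCN}.

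For alternating forms, $\theta_j=0$ if $j$ is odd, and $\theta_j=\prod_{i=1}^{j/2}(1-q^{1-2i})$ if $j$ is even.
For even $j\ge2$ this gives $R_j=\prod_{i=1}^{j/2}(1-q^{-2i})^{-1}\ge R_{j-2}+q^{-j}$.
So the best choice is $j=2\lfloor r/2\rfloor$.

For Hermitean forms, $\theta_j=\prod_{i=1}^j\bigl(1+(-\ell)^{-i}\bigr)$, so that $R_j^{-1}=\prod_{i=1}^j\bigl(1-(-\ell)^{-i}\bigr)$.
The factors with $i=2s-1$ and $i=2s$ have product at least $1+\frac12\ell^{-2s}$.
Hence $R_j^{-1}\ge1+1/(2q)$ for all $j\ge1$, and the best choice is $j=0$.
\end{proof}

This covers the alternating forms graphs, the quadratic forms graphs over fields of odd order, and the subsets of even width in the Hermitean forms graphs.

\subsection*{Summary and remarks}

For a dual polar graph with large diameter, the largest subsets with width $w$ are now known to the following extent.
\begin{center}
\begin{tabular}{lll}
\hline
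Range & Result & \\
\hline
$w\le4d/5-C\sqrt d\ln d$ & the balls \eqref{ball} are the only optimal subsets & \eqref{main} \\
$w\ge4d/5$ & the descendents are optimal up to $q^{O(d^{3/2}\ln d)}$ & \eqref{asymptotic} \\
\hline
\end{tabular}
\end{center}
In the narrow range between the two rows, the balls are optimal up to the same factor.
The constants $C$ and $d_0$ are effective, but we have not tried to make them small.

The exact answer for $w>4d/5$ remains open, and it must depend on the type and on parity.
For example, let $w<d$ be even and let $\Gamma$ be of type $[D_d(q)]$.
The generators of one bipartite half that contain a fixed isotropic subspace of dimension $t-1$ form a set of width $w$, and this set is larger than a descendent.
It would be interesting to know whether, for large $d$ and $w$ beyond the transition, all members of a largest subset contain a common subspace of dimension $t-1$.
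This would reduce the remaining range to the case $w=d-1$ studied in \cite{PSV}.

\begin{thebibliography}{99}
\small
\bibitem{AK97} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997) 125--136.
\bibitem{AK98} R. Ahlswede and L. H. Khachatrian, The diametric theorem in Hamming spaces---optimal anticodes, Adv. in Appl. Math. 20 (1998) 429--449.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, Distance-Regular Graphs, Springer, Berlin, 1989.
\bibitem{BGKM} A. E. Brouwer, C. D. Godsil, J. H. Koolen and W. J. Martin, Width and dual width of subsets in polynomial association schemes, J. Combin. Theory Ser. A 102 (2003) 255--271.
\bibitem{BH} A. E. Brouwer and J. Hemmeter, A new family of distance-regular graphs and the $\{0,1,2\}$-cliques in dual polar graphs, European J. Combin. 13 (1992) 71--79.
\bibitem{CT} T. M. Cover and J. A. Thomas, Elements of Information Theory, 2nd ed., Wiley, Hoboken, 2006.
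\bibitem{DEF} M. Deza, P. Erd\H{o}s and P. Frankl, Intersection properties of systems of finite sets, Proc. London Math. Soc. (3) 36 (1978) 369--384.
\bibitem{FW} P. Frankl and R. M. Wilson, The Erd\H{o}s--Ko--Rado theorem for vector spaces, J. Combin. Theory Ser. A 43 (1986) 228--236.
\bibitem{Hs} W. N. Hsieh, Intersection theorems for systems of finite vector spaces, Discrete Math. 12 (1975) 1--16.
\bibitem{Hu} T. Huang, An analogue of the Erd\H{o}s--Ko--Rado theorem for the distance-regular graphs of bilinear forms, Discrete Math. 64 (1987) 191--198.
\bibitem{IM} F. Ihringer and K. Metsch, Large $\{0,1,\dots,t\}$-cliques in dual polar graphs, J. Combin. Theory Ser. A 154 (2018) 285--322.
\bibitem{Kl} D. J. Kleitman, On a combinatorial conjecture of Erd\H{o}s, J. Combin. Theory 1 (1966) 209--214.
\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024) 109653.
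\bibitem{Me} R. Meshulam, On two extremal matrix problems, Linear Algebra Appl. 114/115 (1989) 261--271.
\bibitem{PSV} V. Pepe, L. Storme and F. Vanhove, Theorems of Erd\H{o}s--Ko--Rado type in polar spaces, J. Combin. Theory Ser. A 118 (2011) 1291--1312.
\bibitem{St} D. Stanton, Some Erd\H{o}s--Ko--Rado theorems for Chevalley groups, SIAM J. Algebraic Discrete Methods 1 (1980) 160--163.
\bibitem{T06} H. Tanaka, Classification of subsets with minimal width and dual width in Grassmann, bilinear forms and dual polar graphs, J. Combin. Theory Ser. A 113 (2006) 903--910.
\bibitem{T11} H. Tanaka, Vertex subsets with minimal width and dual width in $Q$-polynomial distance-regular graphs, Electron. J. Combin. 18 (2011) \#P167.
\end{thebibliography}

\end{document}
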